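\documentclass{amsart}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ul}{\underline}
\allowdisplaybreaks

\title[Flag representation of mixed volumes]{A short proof of the flag
representation of mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hug, Rataj and Weil, the mixed volume
$V(K_1[n_1],\dots,K_k[n_k])$ of convex bodies in suitable relative position is
the integral of a universal kernel against a product of flag measures of the
bodies. Their proof uses generalized curvatures on normal bundles and explicit
integrals over Grassmannians. We prove the full theorem without these tools.
The mixed volume is read off from the gradient image of a sum of shifted
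support functions, and the flag measures are brought in by inverting a positive
definite operator on a finite-dimensional space.

The argument also shows that a continuous truncation of the kernel gives the
mixed volume of arbitrary convex bodies up to a uniformly small error.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The mixed volumes of convex bodies $K_1,\dots,K_k\subset\rd$ are defined by
Minkowski's expansion
\begin{equation}\label{mink}
V_d\Big(\sum_{i=1}^k\lambda_iK_i\Big)
=\sum_{n_1+\dots+n_k=d}\binom{d}{n_1\dots n_k}
\lambda_1^{n_1}\cdots\lambda_k^{n_k}\,V(K_1[n_1],\dots,K_k[n_k])
\end{equation}
of the volume $V_d$, valid for $\lambda_1,\dots,\lambda_k\ge0$. It is natural
to ask for a formula in which each body enters only through a measure of its
own. Hug, Rataj and Weil found one, for two bodies in \cite{HRW13} and for any
number of bodies in \cite[Theorem~3]{HRW18}. It has the form
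\begin{equation}\label{intro}
V(K_1[n_1],\dots,K_k[n_k])=\int F_n\,\varphi_n\;
d\big(\Omega_{n_1}(K_1;\cdot)\otimes\dots\otimes\Omega_{n_k}(K_k;\cdot)\big).
\end{equation}
Here the $\Omega_{n_i}(K_i;\cdot)$ are flag measures, $F_n$ is an explicit
unbounded function of $k$ unit vectors, and $\varphi_n$ is a continuous function
of $k$ flags. Formula \eqref{intro} holds for almost all rotations of the
bodies, for bodies of which all but one have a $C^{1,1}$ support function, and
for polytopes in general position. Without such a hypothesis the integral may
fail to exist, as an example in \cite{HRW13} shows. An application to Boolean
models is given in \cite{HW}.

The proof in \cite{HRW18}, which is the only one known to us, has three main
ingredients. The first expresses mixed volumes by generalized curvatures. It is
derived from a projection formula \cite[Lemma~4.1]{GHHRW} by an analysis of the
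normal bundle of $K_1\times\dots\times K_k$. The second expresses the flag
measures by the same curvatures \cite[Section~3]{HRW13}. The third solves an
integral equation on Grassmannians, by evaluating a family of integrals and
inverting the resulting matrices \cite[Lemma~4 and Proposition~1]{HRW13}.

Our aim is to prove \eqref{intro}, in all three cases, with none of these
ingredients. We compute only with smooth bodies. If $h_i$ is the support
function of $K_i$, then the subgradients of $\sum_i\lambda_ih_i(\cdot+z_i)$ on
a large ball fill $\sum_i\lambda_iK_i$ up to a thin boundary layer. Averaging
over the shifts $z_i$ produces a continuous truncation of $F_n$, with an error
that does not depend on the curvatures. Weak continuity of the flag measures
then carries the result over to all convex bodies. The function $\varphi_n$ is
obtained from a positive definite operator, and no integral over a Grassmannian
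has to be evaluated.

Several of these ideas have antecedents. The shifts are a smooth counterpart of
Schneider's selection rule for the faces of polytopes \cite[Theorem~4.1]{S94},
and it is shown in \cite[Section~4]{HRW18} that averaging this rule leads to
$F_n$. That mixed volumes are total masses of mixed Monge--Amp\`ere measures is
well known; see \cite{PR} and \cite{HMU}. A boundary layer estimate is used in
\cite[Section~3]{GHHRW} to extend a projection formula from polytopes to general
bodies. Our operator is the frame operator from the theory of continuous frames
\cite{AAG}. Finally, the removal of the truncation by dominated convergence
follows the plan of \cite[Section~5]{HRW18}, with a shorter estimate for $F_n$.

Section~\ref{s2} contains the definitions and the textbook facts on which we
rely. Smooth bodies are treated in Section~\ref{s3}. In Section~\ref{s4} we pass
to flag measures and prove \eqref{intro} as Theorem~\ref{main}. The further
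results of \cite{HRW18} on mixed translative functionals are not considered
here.

\section{Basic facts}\label{s2}

We fix $d,k\ge2$ and $n=(n_1,\dots,n_k)\in\{1,\dots,d-1\}^k$ with
$n_1+\dots+n_k=d$, and we write $\binom dn$ for the multinomial coefficient. The
letter $c$ stands for positive constants which depend only on $d$ and $n$ and
may change from line to line. We denote the unit ball and sphere by $B^d$ and
$S^{d-1}$ and the $j$-dimensional Hausdorff measure by $\Ha^j$, and we put
$\kappa_j:=\Ha^j(B^j)$ and $\omega_j:=j\kappa_j$. On $S^{d-1}$, $du$ is short
for $\Ha^{d-1}(du)$. The invariant probability measures on the orthogonal group
$O(d)$ and on the Grassmannian $G(d,j)$ are $\nu_d$ and $\nu^d_j$. Orthogonal
projection onto a subspace $E$ is written $\cdot\,|E$.

A convex body is a non-empty compact convex set. We call $K$ \emph{smooth} if
its support function $h_K$ is of class $C^2$ on $\rd\setminus\{0\}$ and the
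Hessian $\nabla^2h_K(u)$ is positive definite on $u^\perp$ for all $u\ne0$. By
homogeneity,
\[
\nabla^2h_K(u)\,u=0,\qquad \nabla^2h_K(tu)=t^{-1}\nabla^2h_K(u)\quad(t>0).
\]
In the Hausdorff metric, smooth bodies are dense and mixed volumes are
continuous \cite[Sections~3.4 and~5.1]{S14}.

Let $\partial f$ be the subdifferential of a convex function $f:\rd\to\R$. It is
additive in $f$, and $\partial h_K(x)\subset\partial h_K(0)=K$ for all $x$. We
use the change of variables formula for gradient maps in the following form
\cite[Section~1.1]{Gut}: the set function $B\mapsto\Ha^d(\partial f(B))$ is a
locally finite Borel measure, the Monge--Amp\`ere measure of $f$, and it has the
density $\det\nabla^2f$ on every open set where $f$ is of class $C^2$.

For $j\in\{1,\dots,d-1\}$, the group $O(d)$ acts transitively on the compact
\emph{flag manifold}
\[
\Fl_j:=\{(u,U)\in S^{d-1}\times G(d,d-1-j):U\subset u^\perp\},
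\]
which is called $F^\perp(d,d-1-j)$ in \cite{HRW18}. For fixed $u$, let $dU$
denote the invariant probability measure on the $(d-1-j)$-dimensional subspaces
of $u^\perp$. The \emph{flag measure} $\Omega_j(K;\cdot)$ of a convex body $K$
is the finite measure on $\Fl_j$ given by
\begin{equation}\label{defflag}
\int g\,d\Omega_j(K;\cdot)=\tilde\gamma(d,j)\int_{G(d,j+1)}\int_{S^{d-1}\cap E}
g(u,E^\perp)\,S^E(K|E,du)\,\nu^d_{j+1}(dE)
\end{equation}
(see \cite[Section~2]{HRW18}). Here $S^E(K|E,\cdot)$ is the ordinary surface
area measure of $K|E$ in $E$, and $\tilde\gamma(d,j)>0$ is a normalizing
constant whose value plays no role. For $\rho\in O(d)$, the measure
$\Omega_j(\rho K;\cdot)$ is the image of $\Omega_j(K;\cdot)$ under $\rho$.
Surface area measures are weakly continuous \cite[Section~4.2]{S14} and are
uniformly bounded for bodies in a fixed ball. Hence $\Omega_j(K;\cdot)$ is
weakly continuous in $K$.

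For a symmetric matrix $A$, let $\det_WA$ be the determinant of its bilinear
form restricted to the subspace $W$. The support function of $K|E$ is the
restriction of $h_K$ to $E$. So, if $K$ is smooth, $S^E(K|E,\cdot)$ has the
density $\det_{E\cap u^\perp}\nabla^2h_K(u)$ with respect to $\Ha^j$
\cite[Sections~2.5 and~4.2]{S14}. With $U=E^\perp$, both
$\Ha^j(du)\,\nu^d_{j+1}(dE)$ and $dU\,du$ are invariant measures on $\Fl_j$, and
hence they are proportional. Thus there is a constant $\gamma_j>0$ such that,
for all smooth $K$,
\begin{equation}\label{density}
\Omega_j(K;d(u,U))=\gamma_j\,{\det}_{u^\perp\cap U^\perp}\nabla^2h_K(u)\;dU\,du .
\end{equation}

We finish with some linear algebra. The \emph{mixed discriminant}
$D(A_1[n_1],\dots,A_k[n_k])$ of symmetric $d\times d$ matrices is defined by
expanding $\det(\sum_i\lambda_iA_i)$ as in \eqref{mink}. Let
$\Lambda_j:=\bigwedge_j\rd\otimes\bigwedge_j\rd$, with the induced scalar
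product. For $W\in G(d,j)$ put $P_W:=\xi\otimes\xi\in\Lambda_j$, where $\xi$ is
the exterior product of an orthonormal basis of $W$. Let $\beta$ be the
multilinear form on $\Lambda_{n_1}\times\dots\times\Lambda_{n_k}$ with
\[
\beta(\xi_1\otimes\eta_1,\dots,\xi_k\otimes\eta_k)
=\langle\xi_1\wedge\dots\wedge\xi_k,\eta_1\wedge\dots\wedge\eta_k\rangle .
\]
If $A$ is symmetric and $Au=0$ for some $u\in S^{d-1}$, then
$A=\sum_l\alpha_la_la_l^\top$ with an orthonormal basis $a_1,\dots,a_{d-1}$ of
$u^\perp$. The $j$th exterior power of $A$ is
\begin{equation}\label{power}
A^{(j)}:=\sum_{|I|=j}\alpha_I\,a_I\otimes a_I\in\Lambda_j,\qquad
\alpha_I:=\prod_{l\in I}\alpha_l,\quad a_I:=\bigwedge_{l\in I}a_l .
\end{equation}
For matrices $A,A_1,\dots,A_k$ of this kind and $W\in G(d,j)$, we have
\begin{align}
{\det}_WA&=\langle A^{(j)},P_W\rangle,\label{cb1}\\
\binom dn D(A_1[n_1],\dots,A_k[n_k])&=\beta\big(A_1^{(n_1)},\dots,A_k^{(n_k)}\big).
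\label{cb2}
\end{align}
Both are cases of the Cauchy--Binet formula
$\det(\sum_l\alpha_lv_lv_l^\top)=\sum_{|I|=m}\alpha_I\|v_I\|^2$ for vectors
$v_l$ in an $m$-dimensional Euclidean space. For \eqref{cb1}, take $v_l=a_l|W$
in $W$. For \eqref{cb2}, apply the formula to $\sum_i\lambda_iA_i$ and collect
the terms with $\lambda_1^{n_1}\cdots\lambda_k^{n_k}$. In particular,
\eqref{cb2} is nonnegative if the $A_i$ are positive semidefinite.

\section{Hessian representation of mixed volumes}\label{s3}

Put $N:=(k-1)d$. For $\ul u=(u_1,\dots,u_k)\in(S^{d-1})^k$ and
$t\in(0,\infty)^k$, we write
\[
\delta(\ul u):=\max_{i,j}\|u_i-u_j\|,\qquad
\ul{tu}:=(t_1u_1,\dots,t_ku_k),\qquad w(t):=\prod_{i=1}^kt_i^{d-1-n_i}.
\]
With $S^{k-1}_+:=S^{k-1}\cap(0,\infty)^k$, the function $F_n$ of \cite{HRW18} is
\[
F_n(\ul u):=\frac{k^{(k-2)d/2}}{\omega_N}\int_{S^{k-1}_+}w(t)
\Big(\sum_{i<j}\|t_iu_i-t_ju_j\|^2\Big)^{-N/2}\Ha^{k-1}(dt)
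\]
if $\delta(\ul u)>0$, and $F_n(\ul u):=0$ if $\delta(\ul u)=0$.

To truncate it, consider the $N$-dimensional space
$Z:=\{\ul z\in(\rd)^k:z_1+\dots+z_k=0\}$. The linear map
\begin{equation}\label{split}
\rd\times Z\to(\rd)^k,\qquad (x,\ul z)\mapsto\ul y=(x+z_1,\dots,x+z_k),
\end{equation}
is bijective and has Jacobian $k^{d/2}$. For $\ve\ge0$, put
$\|\ul y\|_\ve:=\max\{\ve\|x\|,\|\ul z\|\}$. This is a norm if $\ve>0$, while
$\|\ul y\|_0^2=\frac1k\sum_{i<j}\|y_i-y_j\|^2$. We define
\begin{align}
F_{n,\ve}(\ul u)&:=\frac1{k^{d/2}\kappa_N}\int_{(0,\infty)^k}w(t)\,
{\bf 1}\{\|\ul{tu}\|_\ve\le1\}\,dt\label{Fvol}\\
&\phantom{:}=\frac1{k^{d/2}\omega_N}\int_{S^{k-1}_+}w(t)\,
\|\ul{tu}\|_\ve^{-N}\,\Ha^{k-1}(dt).\nonumber
\end{align}
The second line results from polar coordinates, since $w$ is homogeneous of
degree $N-k$. It shows that $F_{n,\ve}$ is continuous on $(S^{d-1})^k$ for
$\ve>0$ and, by monotone convergence, that
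\begin{equation}\label{monotone}
0\le F_{n,\ve}(\ul u)\nearrow F_{n,0}(\ul u)=F_n(\ul u)
\quad\text{as }\ve\searrow0,\qquad\text{if }\delta(\ul u)>0 .
\end{equation}

For smooth bodies $K_1,\dots,K_k$ with support functions $h_1,\dots,h_k$ and for
$y_1,\dots,y_k\in\rd\setminus\{0\}$, let
\[
J(y_1,\dots,y_k):=D\big(\nabla^2h_1(y_1)[n_1],\dots,\nabla^2h_k(y_k)[n_k]\big)\ge0 .
\]

\begin{Theorem}\label{smooth}
If $r>0$, $0<\ve\le1$, and $K_1,\dots,K_k\subset rB^d$ are smooth convex bodies,
then
\[
\Big|V(K_1[n_1],\dots,K_k[n_k])-\int_{(S^{d-1})^k}F_{n,\ve}(\ul u)\,J(\ul u)\,
du_1\cdots du_k\Big|\le c\,r^d\ve .
\]
\end{Theorem}

We first prove such an estimate for a single shift and then take an average.

\begin{Lemma}\label{shift}
In the situation of Theorem~\ref{smooth}, let $z_1,\dots,z_k\in B^d$ be pairwise
distinct and let $B:=\ve^{-1}B^d$. Then
\[
\Big|V(K_1[n_1],\dots,K_k[n_k])-\int_BJ(x+z_1,\dots,x+z_k)\,dx\Big|
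\le c\,r^d\ve .
\]
\end{Lemma}

\begin{proof}
For $\lambda\in(0,1]^k$, put
\[
K:=\sum_{i=1}^k\lambda_iK_i\subset krB^d,\qquad
f(x):=\sum_{i=1}^k\lambda_ih_i(x+z_i).
\]
The function $f$ is convex, and it is of class $C^2$ except at the points
$-z_i\in B$. Since these points are distinct, $\partial f(-z_i)$ is a translate
of $\lambda_iK_i$. The Monge--Amp\`ere measure of $B$ is therefore
\begin{equation}\label{MA}
\Ha^d(\partial f(B))=\sum_{i=1}^k\lambda_i^dV_d(K_i)
+\int_B\det\Big(\sum_{i=1}^k\lambda_i\nabla^2h_i(x+z_i)\Big)\,dx .
\end{equation}

We have $\partial f(B)\subset K$, and we show that little of $K$ is missed. Let
$e_1,\dots,e_d$ be the standard basis and $s:=2\sqrt d\,kr\ve$. Suppose that
$p\pm se_l\in K$ for all $l$ and both signs. Then
\[
h_K(x)-\langle p,x\rangle\ge s\max_l|\langle e_l,x\rangle|\ge2kr\ve\|x\| .
\]
Each $h_i$ is $r$-Lipschitz, so that $|f-h_K|\le kr$. Hence
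$f(x)-\langle p,x\rangle>kr\ge f(0)$ for $x\notin B$. Thus
$f-\langle p,\cdot\rangle$ attains its minimum over $\rd$ in $B$, which means
that $p\in\partial f(B)$.

For fixed $l$, the set of those $p\in K$ for which $p+se_l\notin K$ or
$p-se_l\notin K$ meets each line parallel to $e_l$ in a set of length at most
$2s$. Its volume is thus at most $2s\kappa_{d-1}(kr)^{d-1}$. Summing over $l$,
we get
\begin{equation}\label{layer}
0\le V_d(K)-\Ha^d(\partial f(B))\le c\,r^d\ve .
\end{equation}

By interpolation, the coefficient of $\lambda_1^{n_1}\cdots\lambda_k^{n_k}$ in a
polynomial of degree at most $d$ is a fixed linear combination of its values at
finitely many fixed points of $(0,1]^k$. We insert \eqref{mink} and \eqref{MA}
into \eqref{layer} and form this linear combination. The terms
$\lambda_i^dV_d(K_i)$ drop out because $n_i<d$, and division by $\binom dn$ gives
the assertion.
\end{proof}

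\begin{proof}[Proof of Theorem~\ref{smooth}]
Lemma~\ref{shift} applies to almost every $\ul z$ in the unit ball of $Z$. By
\eqref{split} and Tonelli's theorem, the mean value of the integral in the lemma
over this ball is
\[
\frac1{k^{d/2}\kappa_N}\int_{(\rd)^k}{\bf 1}\{\|\ul y\|_\ve\le1\}\,J(\ul y)\,
dy_1\cdots dy_k .
\]
Substitute $y_i=t_iu_i$. Since $dy_i=t_i^{d-1}dt_i\,du_i$ and
$J(\ul{tu})=J(\ul u)\prod_it_i^{-n_i}$, definition \eqref{Fvol} turns this mean
value into $\int F_{n,\ve}\,J\,du_1\cdots du_k$.
\end{proof}

\section{Flag representation of mixed volumes}\label{s4}

Given convex bodies $K_1,\dots,K_k$, we abbreviate
\[
\Fl:=\Fl_{n_1}\times\dots\times\Fl_{n_k},\qquad
\Omega:=\Omega_{n_1}(K_1;\cdot)\otimes\dots\otimes\Omega_{n_k}(K_k;\cdot).
\]
Functions of $\ul u$ are also regarded as functions of
$(u_1,U_1,\dots,u_k,U_k)\in\Fl$. We begin with the truncated kernel, for which
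neither smoothness nor general position is required.

\begin{Theorem}\label{approx}
There is a continuous function $\varphi_n$ on $\Fl$ such that, for all $r>0$,
$0<\ve\le1$ and all convex bodies $K_1,\dots,K_k\subset rB^d$,
\[
\Big|V(K_1[n_1],\dots,K_k[n_k])-\int_{\Fl}F_{n,\ve}\,\varphi_n\,d\Omega\Big|
\le c\,r^d\ve .
\]
\end{Theorem}

In view of \eqref{density} and \eqref{cb2}, the task is to recover $A^{(j)}$
linearly from the numbers $\det_WA$.

\begin{Lemma}\label{frame}
For $j\in\{1,\dots,d-1\}$, there is a continuous map $Q_j:\Fl_j\to\Lambda_j$ with
the following properties.
\begin{enumerate}
\item[{\rm (1)}] If $u\in S^{d-1}$ and $A$ is symmetric with $Au=0$, then
\[
\int\big({\det}_{u^\perp\cap U^\perp}A\big)\,Q_j(u,U)\,dU=A^{(j)}.
\]
\item[{\rm (2)}] There are $b_1,\dots,b_m\in\R$, independent of $(u,U)$, such that
$Q_j(u,U)=\sum_lb_lP_{W_l}$ with suitable $j$-dimensional subspaces
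$W_1,\dots,W_m\subset u^\perp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X_u\subset\Lambda_j$ be the linear hull of the tensors $P_W$ with
$W\subset u^\perp$. Writing $W=u^\perp\cap U^\perp$, we define a linear map
\[
T_u:X_u\to X_u,\qquad T_uM:=\int\langle M,P_W\rangle\,P_W\,dU .
\]
If $\langle T_uM,M\rangle=\int\langle M,P_W\rangle^2\,dU$ vanishes, then by
continuity $M$ is orthogonal to all the tensors spanning $X_u$, and so $M=0$.
Hence $T_u$ is invertible, and we put $Q_j(u,U):=T_u^{-1}P_W$. Then
\[
\int\langle M,P_W\rangle\,Q_j(u,U)\,dU=T_u^{-1}T_uM=M,\qquad M\in X_u .
\]
By \eqref{power} we may take $M=A^{(j)}$, and \eqref{cb1} yields (1).

The group $O(d)$ acts on $\Lambda_j$ by isometries, with $\rho P_W=P_{\rho W}$
and $T_{\rho u}\rho=\rho T_u$. Therefore $Q_j(\rho u,\rho U)=\rho\,Q_j(u,U)$.
As $O(d)$ is compact and acts transitively on $\Fl_j$, this implies that $Q_j$
is continuous. It also gives (2): choose such a representation at one flag and
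move it to the other flags by orthogonal maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
We define the continuous function
\begin{equation}\label{phi}
\varphi_n(u_1,U_1,\dots,u_k,U_k):=
\frac{\beta\big(Q_{n_1}(u_1,U_1),\dots,Q_{n_k}(u_k,U_k)\big)}
{\binom dn\,\gamma_{n_1}\cdots\gamma_{n_k}} .
\end{equation}
Assume first that the bodies are smooth. We insert the densities \eqref{density}
and integrate over $U_1,\dots,U_k$. Since $\beta$ is multilinear,
Lemma~\ref{frame}(1) and \eqref{cb2} give
\[
\int_{\Fl}F_{n,\ve}\,\varphi_n\,d\Omega
=\int_{(S^{d-1})^k}F_{n,\ve}(\ul u)\,J(\ul u)\,du_1\cdots du_k ,
\]
so the assertion is that of Theorem~\ref{smooth}.

Arbitrary convex bodies in $rB^d$ are limits of smooth bodies in $2rB^d$. Along
such an approximation the mixed volumes converge. The flag measures converge
weakly, and hence so do their products on the compact space $\Fl$. As
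$F_{n,\ve}\varphi_n$ is continuous, the estimate passes to the limit.
\end{proof}

It remains to let $\ve$ tend to zero. A support function is of class $C^{1,1}$ if
it is differentiable away from the origin and its gradient is Lipschitz on
$S^{d-1}$. For a polytope $K$, let $\mathcal F_j(K)$ be the set of its
$j$-dimensional faces (which is $\{K\}$ if $\dim K=j$), and let $N(K,G)$ be the
normal cone at the face $G$. Following \cite{HRW18}, polytopes $K_1,\dots,K_k$
are in \emph{general $(n_1,\dots,n_k)$-position} if $\bigcap_iN(K_i,G_i)=\{0\}$
for every choice of $G_i\in\mathcal F_{n_i}(K_i)$.

\begin{Theorem}[Hug, Rataj and Weil]\label{main}
Let $\varphi_n$ be the continuous function \eqref{phi}, which depends only on $d$
and $n$. For convex bodies $K_1,\dots,K_k\subset\rd$, the formula
\begin{align*}
V(K_1[n_1],\dots,K_k[n_k])&=\int_{\Fl_{n_k}}\cdots\int_{\Fl_{n_1}}
F_n(u_1,\dots,u_k)\,\varphi_n(u_1,U_1,\dots,u_k,U_k)\\
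&\qquad\times\Omega_{n_1}(K_1;d(u_1,U_1))\cdots\Omega_{n_k}(K_k;d(u_k,U_k))
\end{align*}
is valid, with an absolutely convergent integral, in each of these cases:
\begin{enumerate}
\item[{\rm (a)}] with $\rho_2K_2,\dots,\rho_kK_k$ in place of $K_2,\dots,K_k$,
for all $(\rho_2,\dots,\rho_k)\in O(d)^{k-1}$ outside a $(\nu_d)^{k-1}$-null set;
\item[{\rm (b)}] at least $k-1$ of the support functions are of class $C^{1,1}$;
\item[{\rm (c)}] the bodies are polytopes in general $(n_1,\dots,n_k)$-position.
\end{enumerate}
\end{Theorem}

The proof needs a bound for each factor of the kernel. The determinant estimate
used for the second one is the same as in \cite[Lemma~3]{HRW18}.

\begin{Lemma}\label{bounds}
We have $F_n\le c\,\delta^{-(k-1)(d-1)}$ where $\delta>0$, and
$|\varphi_n|\le c\,\delta^2$ everywhere.
\end{Lemma}

\begin{proof}
We use \eqref{Fvol} with $\ve=0$. If $\|\ul{tu}\|_0\le1$, then all the points
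$t_iu_i$ lie in one ball of radius $1$. Hence, for all $i,j$,
\[
|t_i-t_j|\le\|t_iu_i-t_ju_j\|\le2,\qquad
t_i\|u_i-u_j\|\le\|t_iu_i-t_ju_j\|+|t_i-t_j|\le4 .
\]
Fix $i,j$ with $\|u_i-u_j\|=\delta\in(0,2]$. Then $t_i\le4/\delta$, and the other
coordinates of $t$ are within $2$ of $t_i$, hence at most $8/\delta$. So the
integral in \eqref{Fvol} extends over a set of volume at most $4^k/\delta$, on
which $w\le(8/\delta)^{N-k}$. Since $N-k+1=(k-1)(d-1)$, the first bound follows.

By Lemma~\ref{frame}(2), each value of $\varphi_n$ is a linear combination, with
fixed coefficients, of numbers $\det(v_1,\dots,v_d)^2$, where every $v_l$ is a
unit vector orthogonal to some $u_i$. For this $i$,
$|\langle v_l,u_1\rangle|=|\langle v_l,u_1-u_i\rangle|\le\delta$. Write the
determinant in an orthonormal basis starting with $u_1$ and expand along the first
row. The minors have absolute value at most $1$, and so
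$|\det(v_1,\dots,v_d)|\le d\,\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $H:=\delta^{2-(k-1)(d-1)}$ where $\delta>0$, and $H:=0$ elsewhere. Since
$\varphi_n$ vanishes where $\delta=0$, it follows from \eqref{monotone} and
Lemma~\ref{bounds} that $F_{n,\ve}\varphi_n\to F_n\varphi_n$ and
$|F_{n,\ve}\varphi_n|\le cH$ on all of $\Fl$. Let $\sigma_i$ be the image of
$\Omega_{n_i}(K_i;\cdot)$ under $(u,U)\mapsto u$. By Theorem~\ref{approx} and
dominated convergence, it suffices to verify that
\begin{equation}\label{finite}
\int H\,d(\sigma_1\otimes\dots\otimes\sigma_k)<\infty .
\end{equation}

For fixed $u_1$, the set of $(u_2,\dots,u_k)$ with $\delta\le s$ lies in a
product of $k-1$ spherical caps and has measure at most $c\,s^{(k-1)(d-1)}$. The
integral of $H$ over $\{2^{-m}<\delta\le2^{1-m}\}$ is therefore at most
$c\,4^{-m}$. Summation over $m\ge0$ gives
\begin{equation}\label{caps}
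\int_{(S^{d-1})^{k-1}}H(u_1,\dots,u_k)\,du_2\cdots du_k\le c
\qquad\text{for all }u_1\in S^{d-1}.
\end{equation}

(a) For the bodies $K_1,\rho_2K_2,\dots,\rho_kK_k$, the integral in
\eqref{finite} equals
\[
\int H(u_1,\rho_2u_2,\dots,\rho_ku_k)\,\sigma_1(du_1)\cdots\sigma_k(du_k).
\]
Under $\nu_d$, the vector $\rho_iu_i$ is uniformly distributed on $S^{d-1}$. By
Tonelli's theorem and \eqref{caps}, the integral has a finite mean over
$O(d)^{k-1}$. Hence it is finite almost everywhere.

(b) Let $\nabla h_K$ be $\ell$-Lipschitz on $S^{d-1}$. Then $K$ is strictly
convex, so it either has interior points or is a single point, in which case its
flag measures vanish. For $E\in G(d,j+1)$, the only boundary point of $K|E$ with
exterior normal $u\in S^{d-1}\cap E$ is $\nabla h_K(u)|E$. This is an
$\ell$-Lipschitz function of $u$, and therefore
$S^E(K|E,\cdot)\le\ell^j\Ha^j$ on $S^{d-1}\cap E$. By \eqref{defflag},
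$\Omega_j(K;\cdot)\le\ell^j\Omega_j(B^d;\cdot)$. Consequently, $k-1$ of the
measures $\sigma_i$ are bounded by multiples of $\Ha^{d-1}$. As $H$ is symmetric
and the remaining measure is finite, \eqref{caps} implies \eqref{finite}.

(c) If $K$ is a polytope and $E\in G(d,j+1)$, then $S^E(K|E,\cdot)$ is
concentrated on the directions $u$ in which the support set of $K|E$ has
dimension $j$. The support set of $K$ in such a direction has dimension at least
$j$. It thus contains some $G\in\mathcal F_j(K)$, and $u\in N(K,G)$. Hence
$\sigma_i$ is concentrated on the compact set
\[
C_i:=S^{d-1}\cap\bigcup_{G\in\mathcal F_{n_i}(K_i)}N(K_i,G).
\]
General position says that $\delta>0$ on $C_1\times\dots\times C_k$. So $H$ is
bounded on this set, and \eqref{finite} holds.
\end{proof}

\noindent{\bf Remark.} The hypotheses (a)--(c) were used only to obtain
\eqref{finite}. For arbitrary convex bodies, Theorem~\ref{approx} still gives the
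mixed volume as the limit of $\int F_{n,\ve}\varphi_n\,d\Omega$. A limit formula
with a discontinuous truncation follows from \cite[Theorems~1 and~2]{HRW18}. With
the present truncation, the error is $O(\ve)$ uniformly for all bodies in a given
ball.

\end{document}
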